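\documentclass[11pt,a4paper]{article}
\usepackage{cite,amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\vac}{\Omega_{phys}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\begin{titlepage}
\begin{center}
{\bf\Large Vacuum Branching Without a Threshold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\begin{abstract}
In the many-worlds interpretation of quantum mechanics, a state vector divides into orthogonal branches. Weingarten has proposed fixing this division by minimizing the mean squared complexity of the branches plus a parameter $b$ times their entropy. He conjectured that, for $b$ below a critical value, the vacuum of lattice quantum electrodynamics splits into branches with positive energy density. We show that his rule for removing the gauge field from the complexity is degenerate, and we repair it. For the repaired rule we prove, for the exact vacuum in the limit of infinite volume, that branching occurs at every $b$. For any charge, any positive electron mass and a sufficiently large proton mass in lattice units, optimal branches have entropy density at least of order $(b\ln b)^{-2}$ at large $b$. Their energy density is at least that of a thermal state with the same entropy. For large charge and masses this gives an unconditional lower bound of order $b^{-2}(\ln b)^{-3}$. In the rest of the parameter range, the energy density is positive if the third law of thermodynamics holds. We also close the gap between Weingarten's lower and upper bounds on the complexity of entangled multi-fermion states.
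\end{abstract}
\end{titlepage}

\tableofcontents

\section{Introduction}

Decoherence suggests that the state vector of the many-worlds interpretation \cite{Everett,Zurek} falls into orthogonal branches, but does not say exactly which. Weingarten \cite{W22} proposed choosing the decomposition of least net complexity. This is the mean squared Nielsen complexity \cite{Nielsen} of the branches plus a parameter $b$ times the entropy of their Born weights.

In \cite{W23} he carried the proposal over to lattice QED of electrons and protons. He conjectured that the physical vacuum stays whole for large $b$, and that below a critical $b$ it splits into branches whose energy would appear as dark energy and dark matter. Deleting the long wavelength terms from the perturbative vacuum led him to an energy density proportional to $b^{-5/3}$. That argument does not minimize net complexity. We know of no proof that the vacuum branches, either there or in other work on complexity and branching \cite{Taylor,Riedel}.

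The present article gives a proof. One definition has to be changed first. In \cite{W23} the complexity of a state is evaluated on the single gauge configuration $U=1$. We show that the net complexity of the vacuum then has infimum 0, approached at vanishing cost in energy. We therefore take the supremum over gauge configurations instead.

Let $s$ and $\varepsilon$ be the entropy and mean energy per site of the optimal vacuum branches in the limit of infinite volume. Our main result is that for any charge $e>0$, any electron mass $m^1>0$, and any proton mass $m^0$ above a number $m_*(e)$,
\begin{equation}\label{main}
s\ \ge\ \frac{c_1}{(1+b)^2\ln^2(2+b)}\qquad\text{for every } b>0 .
\end{equation}
The constant $c_1>0$ depends only on $e$ and $m^0$. It follows that $\varepsilon>0$ unless the theory has residual entropy at zero temperature. If in addition $e$, $m^0$ and $m^1$ exceed an absolute constant, we exclude that possibility and obtain
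\begin{equation}\label{main2}
\varepsilon\ \ge\ \frac{c_2}{(1+b)^2\ln^3(2+b)}\qquad\text{for every } b>0,
\end{equation}
with $c_2>0$ independent of $b$. Thus the vacuum does branch, and the conjectured critical value does not exist.

The absence of a threshold has a simple origin. Moving a state back by a small distance $\ell$ along the trajectory which prepares it saves complexity at first order in $\ell$. The entropy of the extra branches this requires is only of order $\ell^2\ln(1/\ell)$. To use this in infinite volume we must shorten the trajectories of exponentially many unrelated branches while keeping the branches exactly orthogonal. We must also show that the interacting vacuum is not a superposition of a few simple states.

Section \ref{sec:qed} defines the theory and its complexity measure. Section \ref{sec:ghz} improves the lower bound of \cite{W23} for entangled states of $n$ fermion pairs by a factor of order $\sqrt n$. Section \ref{sec:branching} shows, for any state, that the entropy of optimal branches controls their complexity. Section \ref{sec:vacuum} applies this to the vacuum. The longer proofs are in the appendices.

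\section{Complexity for Lattice QED}\label{sec:qed}

We use lattice units. The letter $\kappa$ denotes an absolute constant, which may be increased from one formula to the next.

\subsection{Lattice QED}

The lattice is cubic and periodic, with $N$ sites and an even edge length of at least 4. Each site carries four-component fermion fields $\Psi^v(x)$, with $v=0$ for protons and $v=1$ for electrons. Their Fock space $\cH^A$ has dimension $2^{8N}$. Each link $l$ carries $U_l=\exp(i\theta_l)$ and $E_l=-ie\,\partial/\partial\theta_l$. The Hamiltonian of \cite{W23} is
\begin{subequations}
\begin{align}
h&=\frac12\sum_lE_l^2+\frac1{e^2}\sum_p[1-\operatorname{Re}U(p)]+\sum_v\Psi^{v\dagger}\gamma^0D^v(U)\Psi^v-\xi,\\
D^0(U)_{xy}&=(3+m^0)\delta_{xy}+\tfrac12\gamma(x,y)U(x,y).
\end{align}
\end{subequations}
Here $\gamma(x\pm\hat\jmath,x)=-1\pm i\gamma^j$, and $\gamma(x,y)=0$ unless $x$ and $y$ are neighbors. The matrix $D^1$ has $m^1$ and $U^\dagger$ in place of $m^0$ and $U$. We assume $e,m^0,m^1>0$.

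A vector is a square integrable function $\psi(U)$ with values in $\cH^A$. Physical vectors are gauge invariant. The physical vacuum $\vac$ is any normalized physical vector of lowest energy with definite fermion numbers, and $\xi$ is chosen to make its energy 0. Appendix \ref{app:gauge} shows that then
\begin{equation}\label{positive}
h\ge0\quad\text{on all vectors, gauge invariant or not.}
\end{equation}
Since $h$ is elliptic, $\vac(U)$ is smooth. Setting $U_l=1$ on a spanning tree identifies physical vectors with arbitrary square integrable functions on a torus $X$ of dimension $2N+1$, taking values with equal proton and electron numbers.

\subsection{Complexity from Operator Trajectories}

The generators of \cite{W23} on $\cH^A$ are sums $k=\sum_lf_l$. Each $f_l$ is a Hermitian polynomial in the fields at the two ends of $l$, conserves both fermion numbers, and has vanishing partial traces. The norm is $\|k\|^2=\sum_l\Tr f_l^2$, with each trace taken over the two sites. It is invariant under phase rotations at individual sites, and
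\begin{equation}
\sum_l\|f_l\|_{op}^2\le\|k\|^2 .
\end{equation}
A trajectory $k(\nu)$, $0\le\nu\le1$, generates a unitary operator $Y$ by $dY/d\nu=-ikY$. Its length is $\int\|k\|\,d\nu$.

A product state $\omega\in\cH^A$ is a normalized Slater determinant of protons times one of electrons, with arbitrary orbitals and phase. These are the product states used for the lower bound in Appendix C of \cite{W23}. Section 2.1 of \cite{W23} also admits factors in which a proton is entangled with an electron. We do not.

The complexity $C^A(\phi)$ of $\phi\in\cH^A$ is the least $\ell$ for which $\phi/\|\phi\|$ is a limit of vectors $Y\omega$ with trajectory lengths tending to $\ell$. We put $C^A(0)=0$.

One estimate will be used twice. Complete the orbitals of $\omega$, flavor by flavor, to an orthonormal basis of $8N$ orbitals. For a subset $I$ of this basis, let $\omega_I$ be the product state with the occupations in $I$ reversed. Define $\cN_\omega$ by $\cN_\omega\omega_I=|I|\omega_I$. Call $W=\sum_xW_x$ local if $W_x$ is a polynomial in the fields within distance 10 of $x$, and put $|W|^2=\sum_x\|W_x\|_{op}^2$. For $W$ local and Hermitian, $t\ge0$, and $Y$ generated by a trajectory of length $\ell$, Appendix \ref{app:moment} proves
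\begin{equation}\label{moment}
\|\exp(\cN_\omega)\exp(-tW)Y\omega\|\le\exp\left[-t\langle\omega|W|\omega\rangle+\kappa(\ell+t|W|)^2\right].
\end{equation}

\subsection{Complexity with the Gauge Field}

When the cutoff $n_U$ on the link fields is removed in \cite{W23}, the gauge field is meant to contribute nothing to complexity, and product states are allowed to depend on $U$. The rule adopted there is
\begin{equation}\label{oldrule}
C(\psi)=C^A[\psi(U=1)] .
\end{equation}
It depends on $\psi$ only on a set of measure zero, with consequences described in Section \ref{sec:degenerate}. Everywhere outside that section we use
\begin{equation}\label{rule}
C(\psi)=\operatorname*{ess\,sup}_U\,C^A[\psi(U)] .
\end{equation}
This is the least length which suffices to prepare the fermions when the product state and the trajectory may both depend on the gauge configuration. The function $C^A[\psi(U)]$ is gauge invariant, so the supremum can be taken over $X$.

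\section{Complexity of Entangled Multi-Fermion States}\label{sec:ghz}

For $v=0,1$, $0\le i<m$ and $0\le j<n$, let $D^v_{ij}$ be disjoint cubes of $V$ sites, and let $s^v_{ij}$ be spin indices. The states considered in \cite{W23} are
\begin{equation}\label{ghz}
\psi=m^{-1/2}V^{-n}\sum_i\zeta_i\prod_{v,j}\Big[\sum_{x\in D^v_{ij}}\Psi^{v\dagger}_{s^v_{ij}}(x)\Big]\Omega,\qquad|\zeta_i|=1,
\end{equation}
where $\Omega$ is the empty state. The lower bound on their complexity in \cite{W23} is $\sqrt{mV/192}$. The upper bound there is a constant times $\sqrt{mnV}$, plus terms which become negligible as the lattice is refined at fixed physical geometry. Appendix \ref{app:ghz} proves
\begin{equation}\label{ghzbound}
C^A(\psi)\ge\frac{(\sqrt m-1)\sqrt{nV}}{18}.
\end{equation}
For all $m\ge2$, the upper bound therefore has the correct order.

\section{Branching}\label{sec:branching}

\subsection{Net Complexity of a Branch Decomposition}

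Let $\psi$ be a physical unit vector with definite fermion numbers. A branch decomposition is a finite or countable sum $\psi=\sum_i\psi_i$ of orthogonal physical vectors with the same fermion numbers. With $p_i=\|\psi_i\|^2$, define
\begin{equation}
\cC=\sum_ip_iC(\psi_i)^2,\qquad S=-\sum_ip_i\ln p_i,\qquad\cE=\sum_i\langle\psi_i|h|\psi_i\rangle .
\end{equation}
The net complexity is $Q=\cC+bS$. Let $Q_{min}$ be its infimum. Expanding $\psi(U)$ in the occupation number basis gives $\cC=0$, so $Q_{min}\le8bN\ln2$.

We call a sequence of decompositions on growing lattices optimal if $Q-Q_{min}=o(N)$. Such sequences always exist, and exact minimizers form one whenever they exist. We write $(c,s,\varepsilon)$ for any limit point of $(\cC,S,\cE)/N$, with $\varepsilon=\infty$ allowed. Eqs. (\ref{main}) and (\ref{main2}) refer to every such limit point.

\subsection{Degeneracy of the Rule $U=1$}\label{sec:degenerate}

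Under Eq. (\ref{oldrule}) the vacuum has $Q_{min}=0$ for every $b$. This is immediate if $\vac(1)=0$. Otherwise, near $U=1$ in $X$, choose a smooth orthonormal frame of the vacuum's fermion number sector whose zeroth vector is parallel to $\vac(U)$. Choose a Hermitian matrix $B$ such that $\exp(iB)$ rotates the frame at $U=1$ into the occupation basis.

Let $\chi_r$ be a smooth cutoff, equal to 1 at $U=1$ and to 0 outside a ball of radius $r$, with gradient $O(1/r)$. Rotate the frame by $\exp[i\chi_r(U)B]$, and let $\psi_j(U)$ be the components of $\vac(U)$ along the result. Outside the ball put $\psi_0=\vac$ and all other $\psi_j=0$.

These branches are smooth and orthogonal. Each has complexity 0 according to Eq. (\ref{oldrule}). The functions $\psi_j-\delta_{j0}\vac$ and their gradients have squared norms $O(r^{2N-1})$. Hence both $Q$ and $\cE$ tend to 0 with $r$.

The same rule also removes the basis of the $b^{-5/3}$ estimate. That estimate starts from the first order vacuum $\vac^0+\vac^1$. The correction $\vac^1$ contains one transverse photon, whose wave function vanishes at $U=1$. What remains at $U=1$ is the free Dirac sea, a product state. The first order vacuum thus has complexity 0 under Eq. (\ref{oldrule}) and does not branch.

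\subsection{Splitting Off a Small Branch}

The first order gain described in the Introduction is not special to Eq. (\ref{rule}). Consider any complexity defined by trajectories on a finite dimensional space. Assume $\|k\|_{op}\le A\|k\|$ and that all states have complexity at most $C_{max}$.

If $C(\psi)>0$, stop a shortest trajectory to $\psi$ a distance $\ell$ before its end. Split $\psi$ into its component along the state reached and the orthogonal remainder. The remainder has weight at most $A^2\ell^2$, so
\begin{equation}
Q\le[C(\psi)-\ell]^2+A^2C_{max}^2\ell^2+b\,O[\ell^2\ln(1/\ell)] .
\end{equation}
For small $\ell$ this is less than $C(\psi)^2$. Every state of positive complexity therefore branches at every $b$. This argument gives no information about densities, to which we now turn.

\subsection{Entropy of Optimal Branches}

Let $\Phi(x)=x(1-\ln x)$ for $0\le x\le1$, and $\Phi(x)=1$ for $x\ge1$. This function is concave and nondecreasing, and $\Phi(0)=0$. Take any decomposition of any state with $\cC+S=O(N)$, and any $0\le\delta\le1$. Appendix \ref{app:shorten} constructs another decomposition of the same state with
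\begin{subequations}\label{shorten}
\begin{align}
\cC'&\le(1-\delta)^2\cC+O(1),\\
S'&\le S+8N\,\Phi\Big(\frac{\kappa\delta^2\cC+S}{8N}\Big)+O(\ln^2N).
\end{align}
\end{subequations}

An optimal sequence cannot be improved at order $N$. Since $(1-\delta)^2\le1-\delta$, it must satisfy
\begin{equation}\label{variation}
\delta c\le8b\,\Phi\Big(\frac{\kappa\delta^2c+s}{8}\Big)\qquad\text{for all }0\le\delta\le1 .
\end{equation}
If $s=0$, dividing by $\delta$ and letting $\delta\to0$ gives $c=0$. If $0<s\le c$, the choice $\delta=\sqrt{s/c}$ and concavity give $\sqrt{sc}\le\kappa b\,\Phi(s)$. These two cases and the trivial case $s>c$ are all covered by
\begin{equation}\label{cs}
c\le\kappa(1+b)^2\,s\ln^2(2+1/s),
\end{equation}
where the right-hand side is 0 at $s=0$.

Eq. (\ref{cs}) holds for every sequence of states, and in particular for the vacuum at every coupling. It already excludes a critical $b$. If $s=0$ for one $b$, then $c=0$. The same decompositions then have $Q=o(N)$ for every other $b$, which forces $s=0$ there too along the same sequence of lattices. Branching with positive entropy density thus occurs either for all $b$ or for none.

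\section{Vacuum Branching}\label{sec:vacuum}

It remains to show that $c$ and $s$ cannot both be small for the vacuum. We construct a local observable which is nonnegative in product states and has a negative expectation of order $N$ in $\vac$. It measures the correlation which the electric energy induces between two virtual proton pairs on the same link.

Put $M=3+m^0$. In Sections \ref{sec:rotate} and \ref{sec:pairs}, the constants implied by $O(\cdot)$ depend on $e$ but not on $N$, $M$ or $m^1$.

\subsection{Rotated Hamiltonian}\label{sec:rotate}

Use the Dirac representation, in which $\gamma^0=\operatorname{diag}(1,1,-1,-1)$. Write the upper components of $\Psi^0$ as $a_\sigma$ and the lower ones as $d_\sigma^\dagger$, with $\sigma=1,2$. Let $|0\rangle$ be the proton state annihilated by all $a$ and $d$, and let $\cN=\sum(a^\dagger a+d^\dagger d)$. Up to a constant, the proton part of $h$ is
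\begin{equation}
M\cN+H_0+\sum_l(P_l+P_l^\dagger).
\end{equation}
Here $H_0$ consists of nearest neighbor terms $a^\dagger a$ and $d^\dagger d$, and $P_l^\dagger$ creates an $a$ and a $d$ at opposite ends of $l$. For the link from $x$ to $y=x+\hat3$, with $U(y,x)=U_l$,
\begin{equation}\label{pair}
P_l^\dagger=\frac i2\sum_\sigma(-1)^{\sigma-1}\left[U_l\,a_\sigma^\dagger(y)d_\sigma^\dagger(x)-U_l^\dagger\,a_\sigma^\dagger(x)d_\sigma^\dagger(y)\right].
\end{equation}

We remove the pair terms to leading order by a Foldy--Wouthuysen rotation \cite{FW},
\begin{equation}
R(U)=\prod_l\exp\frac{P_l-P_l^\dagger}{2M}.
\end{equation}
The product is ordered in six layers of disjoint links. Conjugation by $R$ therefore enlarges supports by at most six steps. For each $U$, the operator $R$ maps product states to product states. Since $[\cN,P_l^\dagger]=2P_l^\dagger$, Taylor's theorem applied to each local term gives
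\begin{subequations}
\begin{align}
h'&=R^\dagger hR=M\cN+H_0+H_1+\frac12\sum_l(E_l+e\cA_l)^2+h_{rest},\label{hprime}\\
\cA_l&=-iR^\dagger\frac{\partial R}{\partial\theta_l}=-\frac i{2M}\frac{\partial(P_l-P_l^\dagger)}{\partial\theta_l}+O(M^{-2}).\label{defA}
\end{align}
\end{subequations}
The operator $h_{rest}$ commutes with the proton fields. Each $\cA_l$, and each term of $H_1$, is a finite range proton bilinear plus a scalar. Its coefficients and their $\theta$ derivatives are $O(1/M)$.

Let $\Omega'=R^\dagger\vac$, and let $\langle\cdot\rangle$ denote expectation in $\Omega'$. The state with all $E_l=0$ and just the lower components of both flavors filled minimizes the electric and mass terms of $h$ simultaneously. The hopping and plaquette terms have norm $O(N)$. Comparing $\vac$ with this state gives $\sum_l\|E_l\vac\|^2=O(N)$, and hence
\begin{equation}\label{ebound}
\sum_l\langle E_l^2\rangle=O(N).
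\end{equation}

Let $\alpha$ be one of the annihilators $a_\sigma(x),d_\sigma(x)$. Since $h'\Omega'=0$, we have $(h'+M)\alpha\Omega'=([h',\alpha]+M\alpha)\Omega'$. Eqs. (\ref{positive}) and (\ref{hprime}) then imply
\begin{equation}
M\|\alpha\Omega'\|\le\|[H_0,\alpha]\Omega'\|+O(1/M)\Big(1+\sum_{l\text{ near }x}\|E_l\Omega'\|\Big).
\end{equation}
The commutator $[H_0,\alpha]$ is a bounded combination of neighboring annihilators. Summing squares over $\alpha$ gives $M^2\langle\cN\rangle\le O(1)\langle\cN\rangle+O(N/M^2)$. For large $M$, therefore,
\begin{equation}\label{nbound}
\langle\cN\rangle=O(N/M^4).
\end{equation}

\subsection{Correlated Virtual Pairs}\label{sec:pairs}

For $y=x+\hat3$ define
\begin{equation}
F_x=a_1(x)d_1(y)a_1(y)d_1(x),\qquad G_x=F_x-\frac{[H_0,F_x]}{4M}.
\end{equation}
The identity $\langle[h',F_x]\rangle=0$ reads
\begin{equation}\label{eom}
4M\langle G_x\rangle=\langle[H_1,F_x]\rangle+\frac e2\sum_l\langle\{E_l,[\cA_l,F_x]\}\rangle+\frac{e^2}2\sum_l\langle[\cA_l^2,F_x]\rangle .
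\end{equation}
Normal order the right-hand side with respect to $|0\rangle$, and move each $E_l$ to the left. In the first two terms, every monomial ends in an annihilator and has coefficient $O(1/M)$. By the Cauchy--Schwarz inequality and Eqs. (\ref{ebound}) and (\ref{nbound}), their sum over $x$ is $O(N/M^3)$.

The monomials of the last term which end in an annihilator likewise contribute $O(N/M^4)$. The only other monomial is a scalar, because $[\cA_l^2,F_x]|0\rangle=-F_x\cA_l^2|0\rangle$ is a multiple of $|0\rangle$. At order $M^{-2}$, only the link $l=\{x,y\}$ contributes to this scalar. By Eqs. (\ref{pair}) and (\ref{defA}), the relevant part of $\cA_l$ is
\begin{equation}
-\frac i{4M}\left[U_l\,a_1^\dagger(y)d_1^\dagger(x)+U_l^\dagger\,a_1^\dagger(x)d_1^\dagger(y)\right].
\end{equation}
Thus $\sum_l\langle0|F_x\cA_l^2|0\rangle=-1/(8M^2)+O(M^{-3})$ for every $U$. Eq. (\ref{eom}) becomes
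\begin{equation}\label{gvalue}
\sum_x\langle G_x\rangle=\frac{e^2N}{64M^3}+O(N/M^4).
\end{equation}

Now consider a product state $\omega$. Each $G_x$ is a bounded combination of monomials $ada'd'$ in annihilators near $x$. In $\omega$ the expectations of $aa'$ and $dd'$ vanish, while $|\langle\omega|ad|\omega\rangle|\le\|d\omega\|$. Wick's theorem therefore gives $|\langle\omega|ada'd'|\omega\rangle|\le\|d\omega\|^2+\|d'\omega\|^2$. It follows that, for an absolute constant $\kappa_0$, the local observable
\begin{equation}
W(U)=R\Big[\kappa_0\cN-\frac12\sum_x(G_x+G_x^\dagger)\Big]R^\dagger
\end{equation}
has nonnegative expectation in every product state, for every $U$. Its terms satisfy $\|W_x\|_{op}\le w$ for an absolute constant $w$. On the other hand, Eqs. (\ref{nbound}) and (\ref{gvalue}) show that there is an $m_*(e)$ such that for $m^0\ge m_*(e)$
\begin{equation}\label{witness}
\langle\vac|W|\vac\rangle\le-\eta N,\qquad\eta=\frac{e^2}{128M^3}.
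\end{equation}

\subsection{Branching}

Let $\Pi$ project onto $W\le-\eta N/2$. Since $W\ge-wN$, Eq. (\ref{witness}) gives
\begin{equation}\label{pibig}
\|\Pi\vac\|^2\ge\frac\eta{2w}.
\end{equation}

Take any branch decomposition of $\vac$. Apply Eq. (\ref{moment}) at each $U$, using $\cN_\omega\ge0$, $\langle\omega|W|\omega\rangle\ge0$ and $|W|\le w\sqrt N$. The result is
\begin{equation}
\|\Pi\psi_i\|\le\sqrt{p_i}\,\exp\left[-t\eta N/2+2\kappa C(\psi_i)^2+2\kappa t^2w^2N\right].
\end{equation}
With $t=\eta/(8\kappa w^2)$ this becomes
\begin{equation}
\|\Pi\psi_i\|\le p_i\exp(x_i-2\zeta N),\qquad x_i=2\kappa C(\psi_i)^2-\tfrac12\ln p_i,\qquad\zeta=\frac{\eta^2}{64\kappa w^2}.
\end{equation}

The branches with $x_i\le\zeta N$ contribute at most $\exp(-\zeta N)$ to $\|\Pi\vac\|$. By orthogonality and Markov's inequality, the sum of the remaining branches has squared norm at most $(2\kappa\cC+S/2)/(\zeta N)$. Eq. (\ref{pibig}) therefore requires
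\begin{equation}\label{notboth}
2\kappa c+\frac s2\ge\frac{\zeta\eta}{2w}.
\end{equation}

For an optimal sequence we may now insert Eq. (\ref{cs}). We find
\begin{equation}\label{almost}
(1+b)^2\,s\ln^2(2+1/s)\ge q,
\end{equation}
where $q>0$ depends only on $e$ and $m^0$. For $s\le1$, the function $s\ln^2(2+1/s)$ is at most a constant times $\sqrt s$. Eq. (\ref{almost}) thus bounds $\ln(2+1/s)$ by a constant times $\ln(2+b)$. For $s>1$ the same bound is trivial. Substituting it back into Eq. (\ref{almost}) proves Eq. (\ref{main}).

\subsection{Energy Density}

Because the branches are orthogonal, the density matrix $\sum_i|\psi_i\rangle\langle\psi_i|$ has von Neumann entropy $S$ and energy $\cE$. The Gibbs variational principle gives, for every $\beta>0$,
\begin{equation}\label{gibbs}
\varepsilon\ge\frac{s-z(\beta)}\beta,\qquad z(\beta)=\limsup_{N\to\infty}\frac1N\ln\Tr\exp(-\beta h),
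\end{equation}
with the trace over physical states. The third law of thermodynamics is the statement that $z(\beta)\to0$ as $\beta\to\infty$. Whenever it holds, Eqs. (\ref{main}) and (\ref{gibbs}) give $\varepsilon>0$ for every $b$.

For $e$, $m^0$ and $m^1$ above an absolute constant, Appendix \ref{app:third} proves
\begin{equation}\label{third}
z(n\tau)\le\kappa n\exp(-n)
\end{equation}
for a fixed $\tau>0$ and all integers $n\ge3$. Take the least $n$ for which this bound is at most half the right-hand side of Eq. (\ref{main}). That $n$ is at most a constant times $\ln(2+b)$, and Eq. (\ref{main2}) follows.

At the physical charge we have not proved the third law. If one assumes the black-body behavior $z(\beta)=O(\beta^{-3})$, Eq. (\ref{gibbs}) gives a lower bound on $\varepsilon$ of order $(b\ln b)^{-8/3}$ at large $b$.

\section{Complexity Elsewhere}

Net complexity, the generators used here and the idea of vacuum branching are Weingarten's \cite{W22,W23}. Taylor and McCulloch \cite{Taylor} define branches differently, by comparing the complexity of interfering two states with that of distinguishing them. Riedel \cite{Riedel} compares the two definitions and questions whether a sharp threshold is compatible with decoherence.

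Several of our tools have precedents. Observables nonnegative on Slater determinants were introduced as Slater witnesses in \cite{Schliemann}. Counting excitations relative to a determinant is standard in mean field theory \cite{BPS}, and exponential weights in the excitation number are used for bosons in \cite{RS}. A central limit theorem for local Hamiltonians in fermionic Gaussian states, with no assumption of clustering, appears in \cite{Cruz}. Lower bounds on circuit cost have been derived from transport distances \cite{Li} and from covariance matrices \cite{Haug}. Exponential lower bounds on the number of Gaussian states needed to represent a tensor power are proved in \cite{Wei}. These works do not consider net complexity.

\section{Conclusion}

With complexity defined by Eq. (\ref{rule}), no sequence of states has a critical branching parameter. For a proton heavy in lattice units, the QED vacuum branches with positive entropy density at every $b$, whatever the charge and electron mass. The energy density of the branches is positive for large charge and masses, and otherwise is positive given the third law.

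The bounds are one-sided. Net complexity assigns no cost to the gauge field, and the trial branches of Appendix \ref{app:shorten} use this freedom by depending discontinuously on $U$. Nothing proved here keeps the energy of optimal branches small, or even finite. We therefore obtain neither the exact dependence of $\varepsilon$ on $b$ nor a numerical value of $b$. A determination of $b$ from dark energy would need an upper bound as well, and may require a complexity measure which assigns the gauge field a cost.

\appendix

\section{Gauge Invariance of the Lowest State}\label{app:gauge}

We adapt the positivity argument for fermion determinants of \cite{W83,VW}. For one flavor put $H=\gamma^0D=D^\dagger\gamma^0$. Then $\gamma^0H+H\gamma^0=D+D^\dagger\ge2m^v>0$. The Hermitian unitary matrix $\Gamma=i\gamma^0\gamma^5$ anticommutes with $H$.

Let $T=g\prod_j\exp[-\tau H(U_j)]$, where $\tau>0$ and $g$ is a site-dependent phase. Each exponential strictly decreases the form $u^\dagger\gamma^0u$ for $u\ne0$, and $g$ preserves it. Hence $-1$ is not an eigenvalue of $T$. In addition $\Gamma T\Gamma=(T^\dagger)^{-1}$ and $\det T=\det g$, which imply
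\begin{equation}
\det(1+T)^2=|\det(1+T)|^2\det g .
\end{equation}
In a gauge transformation the two flavors have opposite phases. The product of their determinants is therefore real and never zero. It is positive when all $U_j$ and $g$ equal 1, so by continuity it is always positive.

Let $\mathcal G$ be the operator of a gauge transformation. The Trotter formula expresses $\Tr[\mathcal G\exp(-\beta h)]$ as a limit of integrals of this product against positive heat kernels and plaquette weights. The trace is thus a nonnegative function on the gauge group. Its Fourier coefficients are the traces of $\exp(-\beta h)$ over the sectors of Gauss's law. The largest is the constant coefficient, which belongs to the gauge invariant sector. Letting $\beta\to\infty$ proves Eq. (\ref{positive}).

\section{Properties of Complexity}\label{app:moment}

Each of the $16N$ operators $\chi=\Psi^v_s(x),\Psi^{v\dagger}_s(x)$ is a sum $\chi^-+\chi^+$, where $\chi^-$ lowers $\cN_\omega$ by 1 and $\chi^+$ raises it by 1. Both parts have norm at most 1, and
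\begin{equation}
(\chi^+)^\dagger=(\chi^\dagger)^-,\qquad\sum_\chi(\chi^-)^\dagger\chi^-=\cN_\omega .
\end{equation}

Let $B=\sum_xB_x$ be local, not necessarily Hermitian. By Wick's theorem, $B_x-\langle\omega|B_x|\omega\rangle$ is a sum of boundedly many nonconstant normal ordered monomials in the $\chi^\pm$, with $\chi$ near $x$. Their coefficients are at most $\kappa\|B_x\|_{op}$. Conjugation by $\exp(\mu\cN_\omega)$, for $1\le\mu\le2$, multiplies each monomial by a bounded factor.

Each monomial either ends in a $\chi^-$ or begins with a $\chi^+$. Its expectation in a unit vector $\phi$ is therefore bounded by $\|\chi^-\phi\|$ for some $\chi$ near $x$. The Cauchy--Schwarz inequality in $x$ gives
\begin{equation}\label{wick}
\left|\langle\phi|\exp(\mu\cN_\omega)B\exp(-\mu\cN_\omega)|\phi\rangle-\langle\omega|B|\omega\rangle\right|\le\kappa|B|\,\langle\phi|\cN_\omega|\phi\rangle^{1/2}.
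\end{equation}
No localization of the orbitals has been assumed.

Put $\lambda=\ell+t|W|$, which we may take to be positive. The vector $\exp(-tW)Y\omega$ is the value at $\nu=\lambda$ of the solution of
\begin{equation}
\frac{d\phi}{d\nu}=-B(\nu)\phi,\qquad\phi(0)=\omega .
\end{equation}
For $\nu\le\ell$ we take $B=ik$, with the trajectory parametrized by length. For $\nu>\ell$ we take $B=W/|W|$. In both cases $|B|\le\sqrt3$.

Let $\mu=2-\nu/\lambda$ and $\Lambda(\nu)=\ln\|\exp(\mu\cN_\omega)\phi(\nu)\|$. Let $n$ be the mean of $\cN_\omega$ in the normalized vector proportional to $\exp(\mu\cN_\omega)\phi(\nu)$. Eq. (\ref{wick}) implies
\begin{equation}
\frac{d\Lambda}{d\nu}\le-\frac n\lambda+\kappa\sqrt n-\operatorname{Re}\langle\omega|B|\omega\rangle\le\frac{\kappa^2\lambda}4-\operatorname{Re}\langle\omega|B|\omega\rangle .
\end{equation}
The last term vanishes for $\nu\le\ell$. Integration from $\Lambda(0)=0$ gives Eq. (\ref{moment}).

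\section{Lower Bound on the Complexity of Entangled States}\label{app:ghz}

Let $A_i$ and $B_i$ be the sets of $nV$ proton modes and $nV$ electron modes which occur in term $i$ of Eq. (\ref{ghz}). Call these modes marked. Let $n_\alpha$ project onto occupation of mode $\alpha$. For a unit vector $\phi$ with $n$ fermions of each flavor, define
\begin{equation}
Z(\phi)=\sum_i\sum_{\alpha\in A_i}\sum_{\beta\in B_i}\big(\|n_\alpha n_\beta\phi\|-\|n_\alpha\phi\|\,\|n_\beta\phi\|\big).
\end{equation}
In a product state the flavors are independent, so $Z=0$. In the state of Eq. (\ref{ghz}), the two terms in parentheses are $1/(\sqrt mV)$ and $1/(mV)$. Thus
\begin{equation}\label{zfinal}
Z(\psi)=n^2V(\sqrt m-1).
\end{equation}

Along a trajectory, the rate of change of $\|P\phi\|$ for a projector $P$ is at most $\sum_l\|Pf_l(1-P)\phi\|$. Let $\pi_l$ project onto states with at least one fermion at an end of $l$. It commutes with $f_l$ and with every $n_\alpha$. The contribution of $l$ vanishes unless $l$ touches a site appearing in $P$, and is otherwise bounded as follows.
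\begin{itemize}
\item For $P=n_\alpha$ or $P=n_\beta$, it is at most $\|f_l\|_{op}\|\pi_l\phi\|$.
\item For $P=n_\alpha n_\beta$ with $l$ touching only the site of $\alpha$, it is at most $\|f_l\|_{op}\|n_\beta\pi_l\phi\|$. The same holds with $\alpha$ and $\beta$ exchanged.
\item For $P=n_\alpha n_\beta$ with $l$ touching both sites, it is at most $\|f_l\|_{op}\|\pi_l\phi\|$.
\end{itemize}

For any $\phi'$ with the same fermion numbers, the Cauchy--Schwarz inequality gives $\sum_{\beta\in B_i}\|n_\beta\phi'\|\le n\sqrt V\|\phi'\|$, and similarly for $A_i$. Since the cubes are disjoint, a link touches at most two marked modes. Finally, $\sum_l\|\pi_l\phi\|^2\le12n$, because each of the $2n$ fermions touches six links. Therefore
\begin{equation}
\Big|\frac{dZ}{d\nu}\Big|\le(4n\sqrt V+1)\sum_l\|f_l\|_{op}\|\pi_l\phi\|\le5n\sqrt{12nV}\,\|k\| .
\end{equation}
Since $Z$ is continuous and $5\sqrt{12}<18$, Eq. (\ref{zfinal}) implies Eq. (\ref{ghzbound}).

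\section{Shortening All Branches at Once}\label{app:shorten}

We prove Eq. (\ref{shorten}) by expanding each branch in states with shorter trajectories. Terms coming from different branches will not be orthogonal. We first show how the gauge field can be used to restore orthogonality.

\subsection{Relabelling}\label{app:relabel}

Let $\phi_g$ be finitely many nonzero, mutually orthogonal vectors. Suppose that
\begin{equation}\label{hyp}
\phi_g=\sum_{j=1}^{J_g}v_{gj},\qquad C(v_{gj})\le\ell_g,\qquad\sum_j\|v_{gj}\|^2\le2\|\phi_g\|^2 .
\end{equation}
We claim that $\sum_g\phi_g$ has an orthogonal decomposition which contains, for each $g$, exactly $2J_g$ branches of weight $\|\phi_g\|^2/(2J_g)$ and complexity at most $\ell_g$.

Replace each $v_{gj}$ by the two terms $t_gv_{gj}$ and $(1-t_g)v_{gj}$. As $t$ ranges over the reals, $t^2+(1-t)^2$ takes every value at least $1/2$. We can therefore arrange that the new terms, $K_g=2J_g$ in number, satisfy $\sum_j\|v_{gj}\|^2=\|\phi_g\|^2$.

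We use Lyapunov's convexity theorem in the form given in \cite{DWW}. Given finitely many integrable functions on a non-atomic measure space and an integer $K$, the space has a measurable partition into $K$ sets, on each of which every function has $1/K$ of its total integral.

Apply this on $X$ to all the functions $\langle v_{gj}(U)|v_{g'j'}(U)\rangle$, with $K=\prod_gK_g!$. Label the sets by tuples of permutations $(\pi_g)$. On the set labelled $(\pi_g)$ define
\begin{equation}
\psi_{gj}(U)=v_{g,\pi_g(j)}(U).
\end{equation}
Then $\sum_j\psi_{gj}=\phi_g$, and $C(\psi_{gj})\le\ell_g$ by Eq. (\ref{rule}). Inner products of the $\psi_{gj}$ are averages over independent uniform permutations. Hence $\|\psi_{gj}\|^2=\|\phi_g\|^2/K_g$, and
\begin{subequations}
\begin{align}
\langle\psi_{gj}|\psi_{gj'}\rangle&=\frac{\|\phi_g\|^2-\sum_i\|v_{gi}\|^2}{K_g(K_g-1)}=0,&j&\ne j',\\
\langle\psi_{gj}|\psi_{g'j'}\rangle&=\frac{\langle\phi_g|\phi_{g'}\rangle}{K_gK_{g'}}=0,&g&\ne g'.
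\end{align}
\end{subequations}
This proves the claim.

\subsection{Shortened Trajectories}

Assign to branch $\psi_i$ the integers $u=\lfloor C(\psi_i)^2\rfloor+1$ and $r=\lfloor-\ln p_i\rfloor+1$. Set aside the branches with $u>N^2$ or $r>N^2$. Their total weight is at most $(\cC+S)/N^2=O(1/N)$.

The remaining branches fall into $G\le N^4$ nonempty groups $g=(u,r)$. A group has at most $\exp(r)$ members. Let $q_g$ be its weight, and let $\chi_g$ be the normalized sum of its members. The $\chi_g$ are orthonormal, and $\langle\chi_g|\psi\rangle=\sqrt{q_g}$.

Fix a branch $i$ in group $g$. For almost every $U$ with $\psi_i(U)\ne0$, the unit vector along $\psi_i(U)$ is within $N^{-8}\exp(-r)$ of some $Y\omega$ with trajectory length at most $\sqrt u$. We make the choice measurable by taking the first suitable member of a countable dense family.

Cut the trajectory so that $Y=Y_2Y_1$, where $Y_1$ has length at most $\delta\sqrt u$ and $Y_2$ has length at most $(1-\delta)\sqrt u$. Numbering the orbitals at each $U$, define
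\begin{equation}
v_{iI}(U)=\|\psi_i(U)\|\,\langle\omega_I|Y_1|\omega\rangle\,Y_2\omega_I .
\end{equation}
Since $\omega_I$ is a product state, $C(v_{iI})\le(1-\delta)\sqrt u$. Also $\sum_I\|v_{iI}\|^2=p_i$. We keep only the terms with
\begin{equation}
|I|\le n_g=\kappa\delta^2u+r+8\ln N .
\end{equation}
By Eq. (\ref{moment}) with $t=0$, the sum of the omitted terms has norm at most $N^{-8}\exp(-r)\sqrt{p_i}$.

Let $\chi_g'$ be $q_g^{-1/2}$ times the sum of all kept terms in the group. Adding the errors of its members gives
\begin{equation}\label{close}
\|\chi_g'-\chi_g\|\le2N^{-8}.
\end{equation}
The squared norms of the terms in $\chi'_g$ add to at most 1. By the standard bound on sums of binomial coefficients, their number $J_g$ satisfies
\begin{equation}\label{count}
\ln J_g\le r+8N\,\Phi\Big(\frac{n_g}{8N}\Big).
\end{equation}

\subsection{Orthogonality of the Groups}

By Eq. (\ref{close}), the Gram matrix $\mathsf G$ of the $\chi'_g$ differs from the identity by at most $\tau=6N^{-4}$ in operator norm. Fix a product state $\omega_0$ with the correct fermion numbers. The vectors $f(U)\omega_0$, with $f\in L^2(X)$, form an infinite dimensional linear space of vectors with complexity 0.

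In this space choose vectors $y_g$, orthogonal to $\psi$ and to all the $\chi'_{g'}$, whose Gram matrix is the nonnegative matrix $(1+\tau)\mathbf 1-\mathsf G$. The vectors
\begin{equation}
\chi_g''=\frac{\chi_g'+y_g}{\sqrt{1+\tau}}
\end{equation}
are then exactly orthonormal. Each is a sum of $J_g+1$ terms whose squared norms add to at most 2. Write
\begin{equation}\label{last}
\psi=\sum_g\langle\chi_g''|\psi\rangle\,\chi_g''+\rho .
\end{equation}

By Eq. (\ref{close}), the new weights $q_g''=|\langle\chi_g''|\psi\rangle|^2$ satisfy $\sum_g|q_g''-q_g|\le2\tau$. Hence $\|\rho\|^2=O(1/N)$. Expansion in the occupation basis makes $\rho$ a sum of at most $2^{8N}$ orthogonal terms of complexity 0. The nonzero summands of Eq. (\ref{last}), including $\rho$, are thus mutually orthogonal and satisfy Eq. (\ref{hyp}).

\subsection{Net Complexity of the Result}

Apply Appendix \ref{app:relabel} to Eq. (\ref{last}). The result is an exact orthogonal decomposition of $\psi$ with
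\begin{subequations}
\begin{align}
\cC'&\le(1-\delta)^2\sum_gq_g''u,\\
S'&\le\ln(G+1)+\sum_gq_g''\ln(2J_g+2)+\|\rho\|^2(8N+1)\ln2 .
\end{align}
\end{subequations}
Both $u$ and $\ln J_g$ are $O(N^2)$, so replacing $q_g''$ by $q_g$ changes these bounds by $O(N^{-2})$. Moreover, $\sum_gq_gu\le\cC+1$ and $\sum_gq_gr\le S+1$. This gives the bound on $\cC'$.

For $S'$, Eq. (\ref{count}) and Jensen's inequality give
\begin{equation}
S'\le S+8N\,\Phi\Big(\frac{\kappa\delta^2\cC+S+O(\ln N)}{8N}\Big)+O(\ln N).
\end{equation}
Since $\Phi$ is subadditive, the error inside its argument contributes $O(\ln^2N)$. Eq. (\ref{shorten}) follows.

\section{Third Law at Strong Coupling}\label{app:third}

We use a space-time cluster expansion of a standard kind \cite{Yarotsky}. The trace over physical states is at most the trace over all states, so it is enough to bound the latter.

Let cell $x$ consist of a site and its three forward links. Up to a constant, $h$ equals $\tilde h=\sum_xh_x+\sum_xV_x$. Here $h_x$ contains the electric and mass terms of the cell, shifted to have lowest eigenvalue 0. Its ground state is unique and has even fermion number. Let $\Pi_x$ project onto it. The operator $V_x$ contains hopping and plaquette terms and acts on four cells. For $e\ge1$ its norm is bounded by an absolute constant $v_0$.

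Given a small $\epsilon$, choose $\tau$ with $\exp(\tau v_0)-1\le\epsilon$. Then take $e$, $m^0$ and $m^1$ so large that $\Tr[\exp(-\tau h_x)-\Pi_x]\le\epsilon$.

Expand $\exp(-\tau\tilde h)$ in its Dyson series. Collect the terms according to the set $A$ of sites $x$ for which $V_x$ occurs. Each collection is an operator on the cells touched by these $V_x$, multiplied by $\exp(-\tau h_y)$ on every other cell. By H\"older's inequality, the first factor has trace norm at most $(16\epsilon)^{|A|}$. On the other cells write $\exp(-\tau h_y)=\Pi_y+[\exp(-\tau h_y)-\Pi_y]$. Put a mark of one type at each $x\in A$, and a mark of a second type wherever the bracket is chosen.

The trace of $\exp(-n\tau\tilde h)$ is now a sum over configurations of marks in $n$ periodic time slices. Call two marks adjacent if they involve a common cell and their times differ by at most 1. Call a connected set of marks a polymer. All operators are even in the fermion fields, and untouched cells carry the rank one projectors $\Pi_y$. Each term therefore factorizes over polymers. A polymer $\gamma$ with $|\gamma|$ marks has weight $|w(\gamma)|\le(16\epsilon)^{|\gamma|}$.

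Call two polymers incompatible if they contain equal or adjacent marks. The adjacency graph has bounded degree. For a sufficiently small absolute $\epsilon$, therefore,
\begin{equation}
\sum_{\gamma'\text{ incompatible with }\gamma}|w(\gamma')|\exp(2|\gamma'|)\le|\gamma| .
\end{equation}
Under this condition, the Koteck\'y--Preiss theorem \cite{KP} expresses the logarithm of the trace as a sum over clusters of polymers. It also bounds by $\exp(-j)$ the total absolute contribution of clusters which contain a given mark and have total size at least $j$.

A cluster of size less than $n$ leaves a time slice empty, so it contributes as it would on an infinite time axis. Comparing with the sum over clusters on that axis gives
\begin{equation}
\left|\ln\Tr\exp(-n\tau\tilde h)+n\tau E_0\right|\le\kappa Nn\exp(-n),
\end{equation}
with $E_0$ independent of $n$. Letting $n\to\infty$ identifies $E_0$ as the lowest eigenvalue of $\tilde h$. By Eq. (\ref{positive}), $h=\tilde h-E_0$. This proves Eq. (\ref{third}).

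\end{document}
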